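# A short proof of solvability and the anti-maximum principle beyond the principal half-eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong proved that the Dirichlet problem for a positively homogeneous, uniformly elliptic, fully nonlinear operator is solvable between the larger principal half-eigenvalue and the second eigenvalue. He also proved an anti-maximum principle. We give short proofs of both theorems under the original hypotheses. Instead of deforming the operator into the Laplacian and following its spectrum, we use one straight-line homotopy to a map with one-dimensional range. No theory of principal eigenfunctions is needed, not even their existence.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^n$ be a bounded, smooth, connected open set, and let $\mathbb S^n$ be the space of symmetric matrices. For $0<\gamma\le\Gamma$, let $\mathcal P^+(M)$ and $\mathcal P^-(M)$ be the supremum and infimum of $-\operatorname{tr}(AM)$ over $\gamma I\le A\le\Gamma I$. As in [1], the function $F:\mathbb S^n\times\mathbb R^n\times\mathbb R\times\Omega\to\mathbb R$ satisfies three hypotheses.

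**(F1)** For each $K>0$ there are a modulus of continuity $\omega_K$ and $\nu\in(\frac12,1]$ such that, whenever $|q|,|z|\le K$,
$$|F(M,q,z,x)-F(M,q,z,y)|\le\omega_K\big(|x-y|^\nu(|M|+1)\big).$$

**(F2)** There are $\delta_0,\delta_1\ge0$ such that
$$\mathcal P^-(M)-\delta_1|q|-\delta_0|z|\le F(M'+M,q'+q,z'+z,x)-F(M',q',z',x)\le\mathcal P^+(M)+\delta_1|q|+\delta_0|z|.$$

**(F3)** $F(tM,tq,tz,x)=tF(M,q,z,x)$ for all $t\ge0$.

Write $F[u]=F(D^2u,Du,u,x)$. All equations and inequalities are understood in the viscosity sense. We study
$$F[u]=\lambda u+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1}$$
A real number $\lambda$ is an *eigenvalue* if (1) with $f=0$ has a nonzero solution in $C(\overline\Omega)$. Define
$$\begin{aligned}
\lambda_1^+&=\sup\{\rho:\ F[v]\ge\rho v\text{ in }\Omega\text{ for some }v\in C(\Omega),\ v>0\},\\
\lambda_1^-&=\sup\{\rho:\ F[v]\le\rho v\text{ in }\Omega\text{ for some }v\in C(\Omega),\ v<0\},
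\end{aligned}$$
and
$$\Lambda=\max\{\lambda_1^+,\lambda_1^-\},\qquad \lambda_2=\inf\{\rho>\Lambda:\ \rho\text{ is an eigenvalue}\},$$
with $\inf\emptyset=+\infty$. Fix $p>n$ and put $Y=C(\Omega)\cap L^p(\Omega)$.

**Theorem 1** ([1, Theorem 2.4]). *If $\Lambda<\lambda<\lambda_2$, then for every $f\in Y$ problem (1) has a solution $u\in C^{1,\alpha}(\overline\Omega)$, for some $\alpha>0$.*

**Theorem 2** ([1, Theorem 2.5]). *Let $f\in Y$, $f\not\equiv0$. There is $\eta>0$ such that, for $\Lambda<\lambda\le\Lambda+\eta$, every solution $u\in C(\overline\Omega)$ of (1) satisfies*

1. *$u<0$ in $\Omega$, if $f\ge0$ and $\lambda_1^+\le\lambda_1^-$;*
2. *$u>0$ in $\Omega$, if $f\le0$ and $\lambda_1^-\le\lambda_1^+$.*

### Previous work

The theory of the half-eigenvalues $\lambda_1^\pm$ was developed by Lions [16], Quaas and Sirakov [19], Ishii and Yoshimura [14], and Birindelli and Demengel [4]. Theorems 1 and 2 are due to Armstrong [1]. The second extends the linear anti-maximum principle of Clément and Peletier [7]. For later work on convex operators, see [12, 18].

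Armstrong's proof of Theorem 1 is the only one I know in this generality. Following the method of [11, 5], it deforms $F$ into $-\Gamma\Delta$ through operators $F_s$, and moves $\lambda$ so that it stays in the spectral gap of $F_s$. This requires:

- a comparison theorem of Berestycki–Nirenberg–Varadhan type, based on a lemma about sums of viscosity subsolutions and on the maximum principle in small domains;
- existence and simplicity of both principal eigenfunctions;
- isolation of $\Lambda$ and attainment of $\lambda_2$;
- continuity of $\lambda_1^\pm(F_s)$ and lower semicontinuity of $\lambda_2(F_s)$;
- continuity of the solution operator of $F_s$ in $s$, and the Fredholm alternative for the Laplacian.

### What is new

The proof below uses none of these steps. Both $F$ and $\lambda$ stay fixed. The new ingredient is the homotopy (3), built from a functional $m(u)$ that vanishes unless $u$ has a strict sign. It reduces Theorem 1 to the fact that a linear map of $\mathbb R$ with negative slope has degree $-1$.

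The only spectral information needed is Lemma 4, which we prove directly from the definition of $\lambda_1^\pm$. The same lemma gives Theorem 2 in a few lines. We quote only the standard theory of proper equations and the basic properties of the Leray–Schauder degree. Both are also quoted in [1], and no result proved in [1] is used.

The supporting techniques are classical. Lemma 3 is Hopf's barrier argument. Lemma 4 ends with the sliding argument of Krein–Rutman theory [15, 2]. Adding a multiple of a positive function to exclude positive fixed points is a familiar device in cones [15]. The compactness approach to anti-maximum principles is that of [3, 1].

## 2. The solution operator

Adding $(\delta_0+1)z$ to $F$ preserves (F1)–(F3), with a larger $\delta_0$, and shifts $\lambda,\lambda_1^\pm,\lambda_2$ by the same constant. We may therefore assume that
$$z\mapsto F(M,q,z,x)-z\quad\text{is nondecreasing.}\tag{2}$$
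Testing with $v=\pm1$ then gives $\lambda_1^\pm\ge1$.

The operator $-F(-M,-q,-z,x)$ satisfies the same hypotheses, with $\lambda_1^+$ and $\lambda_1^-$ interchanged. We refer to this as *symmetry*.

Under (2) we have two standard facts. The appendix gives their sources and checks the hypotheses.

**(A) Comparison.** Let $U\subset\Omega$ be open and $u,v,g\in C(U)$, with $u$ or $v$ locally Lipschitz. If $F[u]\le g\le F[v]$ in $U$ and $\limsup_{x\to\partial U}(u-v)\le0$, then $u\le v$ in $U$.

**(B) Solvability.** There are $\alpha,C>0$ such that, for each $g\in Y$, the problem $F[u]=g$ in $\Omega$, $u=0$ on $\partial\Omega$, has a solution with $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C\|g\|_{L^p(\Omega)}$.

By (A), this is the only solution in $C(\overline\Omega)$. We call it $Tg$. It belongs to the Banach space
$$X=\{u\in C^1(\overline\Omega):u=0\text{ on }\partial\Omega\},\qquad\|u\|=\|u\|_{C^1(\overline\Omega)}.$$
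The map $T$ preserves order, and $T(tg)=tTg$ for $t\ge0$. Problem (1) is the equation $u=T(\lambda u+f)$.

For fixed $f\in Y$, the map $(u,\mu,t)\mapsto T(\mu u+tf)$ from $X\times\mathbb R^2$ to $X$ is compact, by (B) and the Arzelà–Ascoli theorem. It is also continuous, by uniqueness and the stability of viscosity solutions under locally uniform convergence [8, §6].

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Every $u\in X$ satisfies $|u|\le\|u\|\,d$. For $u,v\in X$, write $u\ll v$ if $v-u\ge cd$ for some $c>0$. Equivalently, $v-u$ is positive in $\Omega$ and has nonvanishing gradient on $\partial\Omega$.

**Lemma 3** (Hopf). *If $g,h\in Y$ and $g\le h$, then $Tg=Th$ or $Tg\ll Th$.*

*Proof.* Let $w=Th-Tg\ge0$. Suppose that $w>0$ in a ball $B_R(y)\subset\Omega$ and that $w(x_0)=0$ for some $x_0\in\partial B_R(y)$. Put $b=e^{-k|x-y|^2}-e^{-kR^2}$. For large $k$, in the annulus $U=\{R/2<|x-y|<R\}$,
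$$\mathcal P^+(D^2b)+\delta_1|Db|+\delta_0|b|\le e^{-k|x-y|^2}\big(-\gamma k^2R^2+2kn\Gamma+2kR\delta_1+\delta_0\big)\le0.$$
Since $b$ is smooth, (F2) gives $F[Tg+\varepsilon b]\le h$ in $U$ for every $\varepsilon>0$. For small $\varepsilon$ we have $\varepsilon b\le w$ on $\partial U$, and hence in $U$ by (A). Thus $Dw(x_0)\ne0$.

At an interior zero of $w$ we have $Dw=0$. Since $\Omega$ is connected, it follows that $w\equiv0$ or $w>0$ in $\Omega$. In the second case, interior tangent balls show that $Dw\neq0$ on $\partial\Omega$. ∎

## 3. The sign lemma

**Lemma 4.** *Let $\mu\ge0$, $g\in Y$ and $u=T(\mu u+g)\ne0$. Suppose that either $\mu\le\lambda_1^+$ and $g\le0$, or $\mu\le\lambda_1^-$ and $g\ge0$. Then $u\gg0$ or $u\ll0$.*

*Proof.* By symmetry, assume $\mu\le\lambda_1^+$ and $g\le0$. Let $w=T(\mu u^+)$, where $u^+=\max\{u,0\}$. Lemma 3 gives
$$(u=w\ \text{ or }\ u\ll w)\qquad\text{and}\qquad(w=0\ \text{ or }\ w\gg0).$$
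The conclusion follows unless $u\ll w$ and $w\gg0$. In that case $\mu>0$, and $u^+\le\theta w$ for some $\theta\in(0,1)$. Hence $F[w]\le\sigma w$ with $\sigma=\theta\mu$. This is ruled out by the following claim:
$$\text{no }w\gg0\text{ satisfies }F[w]\le\sigma w\text{ with }0<\sigma<\lambda_1^+.\tag{$*$}$$

Suppose such $w$ and $\sigma$ exist. Choose $\rho>\sigma$ and a positive $v\in C(\Omega)$ with $F[v]\ge\rho v$. By (A) and Lemma 3,
$$v\ge T(\rho\min\{v,1\})\gg0,$$
so $\tau=\inf_\Omega v/w$ is positive. Now
$$F\big[\tfrac\rho\sigma\tau w\big]\le\rho\tau w\le\rho v\le F[v].$$
By (A), $\frac\rho\sigma\tau w\le v$. This contradicts the definition of $\tau$. ∎

## 4. Proofs of the theorems

Fix any $\psi\in X$ with $\psi\gg0$, for instance $\psi=T1$. For $u\in X$ define
$$m(u)=\max\Big\{\inf_\Omega\frac u\psi,\,0\Big\}+\min\Big\{\sup_\Omega\frac u\psi,\,0\Big\}.$$
Since $|u|\le C\|u\|\psi$, the functional $m$ is Lipschitz on $X$. It satisfies $m(\psi)=1$ and $m(tu)=t\,m(u)$ for all real $t$. Moreover,
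$$m(u)>0\iff u\gg0,\qquad m(u)<0\iff u\ll0.$$
Thus the conclusion of Lemma 4 says that $m(u)\ne0$.

We use three properties of the Leray–Schauder degree $\deg(I-K,B,0)$, where $K$ is a continuous compact map with no fixed point on the boundary of the ball $B$ [10, §8].

- If the degree is nonzero, then $K$ has a fixed point in $B$.
- The degree is constant along continuous compact homotopies with no fixed point on $\partial B$.
- If $K$ takes values in a finite-dimensional subspace $E$, the degree equals the Brouwer degree of $I-K$ on $B\cap E$.

### Proof of Theorem 1

Since $0<\Lambda<\lambda$, we can choose $N>1$ with $\Lambda/\lambda+1/N<1$. Consider the continuous compact homotopy
$$K_s(u)=s\,T(\lambda u+f)+(1-s)N\,m(u)\,\psi,\qquad0\le s\le1.\tag{3}$$

*The fixed points of $K_s$ are bounded in $X$, uniformly in $s$.* Otherwise there are $u_k=K_{s_k}(u_k)$ with $\|u_k\|\to\infty$. Divide by $\|u_k\|$ and use homogeneity and compactness. Along a subsequence, $s_k\to s$ and $u_k/\|u_k\|\to u$ in $X$, where
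$$u=s\lambda\,Tu+(1-s)N\,m(u)\,\psi,\qquad\|u\|=1.\tag{4}$$

Suppose $m(u)=0$. Then $u=T(s\lambda u)$, so $s\lambda$ is an eigenvalue. Since $s\lambda<\lambda_2$, we must have $s\lambda\le\Lambda$. Lemma 4 with $g=0$ gives $m(u)\ne0$, a contradiction.

Suppose $m(u)>0$. Then $u\gg0$, and $v=Tu\gg0$ by Lemma 3. Both terms on the right of (4) are nonnegative, so $u$ dominates each of them:
$$F[v]=u\ge s\lambda v,\qquad u\ge(1-s)N\,m(u)\,\psi.$$
The first inequality gives $s\lambda\le\lambda_1^+\le\Lambda$, by the definition of $\lambda_1^+$. The second gives $(1-s)N\le1$, because $m(u)=\inf_\Omega u/\psi$. Hence
$$1=s+(1-s)\le\frac\Lambda\lambda+\frac1N<1,$$
a contradiction. The case $m(u)<0$ is symmetric, with $\lambda_1^-$ in place of $\lambda_1^+$. This proves the bound.

Let $B\subset X$ be an open ball centred at $0$ that contains all these fixed points. The map $K_0$ takes values in the line $\mathbb R\psi$. On that line, $I-K_0$ is multiplication by $1-N<0$. Therefore
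$$\deg(I-K_1,B,0)=\deg(I-K_0,B,0)=-1.$$
So $K_1$ has a fixed point $u=T(\lambda u+f)$. It solves (1), and it lies in $C^{1,\alpha}(\overline\Omega)$ by (B). ∎

### Proof of Theorem 2

By symmetry, assume $f\ge0$ and $\Lambda=\lambda_1^-$. We prove the stronger conclusion $u\ll0$.

If it fails, there are $\mu_k>\Lambda$ with $\mu_k\to\Lambda$, and solutions $u_k=T(\mu_ku_k+f)$, none of which satisfies $u_k\ll0$. None satisfies $u_k\gg0$ either, since $F[u_k]\ge\mu_ku_k$ and $\mu_k>\lambda_1^+$. Hence $m(u_k)=0$.

Put $t_k=1/(1+\|u_k\|)$ and $v_k=t_ku_k$, so that $v_k=T(\mu_kv_k+t_kf)$. By compactness, a subsequence of $(v_k,t_k)$ converges in $X\times[0,1]$ to a pair $(v,t)$ with
$$v=T(\lambda_1^-v+tf),\qquad m(v)=0,\qquad\|v\|+t=1.$$
Lemma 4 forces $v=0$. Then $t=1$ and $Tf=0$, so $f=F[0]=0$, a contradiction. ∎

**Remark.** Although the proofs do not need it, the same arguments show that the interval $(\Lambda,\lambda_2)$ is never empty.

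First, $w=T\psi\gg0$ satisfies $F[w]=\psi\le\sigma w$ for some $\sigma>0$. By $(*)$ we get $\lambda_1^+\le\sigma$, and by symmetry $\Lambda<\infty$.

Next, an eigenfunction with eigenvalue above $\Lambda$ has $m=0$, by the definition of $\lambda_1^\pm$. If $\lambda_2=\Lambda$, a sequence of such eigenfunctions of norm one would converge to some $u=T(\Lambda u)\neq0$ with $m(u)=0$. This contradicts Lemma 4.

## Appendix. The standard facts (A) and (B)

These facts concern only proper operators and are used without proof in [1]. We record why they hold in the form stated.

**Fact (B).** For a proper operator satisfying (F2) and $F[0]=0$, and for $g\in L^p(\Omega)$, there is an $L^p$-viscosity solution $u\in C(\overline\Omega)$ with zero boundary values [9]. Since $F$ and $g$ are continuous, it is a viscosity solution in the usual sense. The Alexandrov–Bakelman–Pucci inequality [6] gives $\|u\|_{L^\infty}\le C\|g\|_{L^p}$.

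The global estimate of Caffarelli, Święch and Winter (see [20] and [17, Theorem 1.1]) states that
$$\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C\big(\|u\|_{L^\infty}+\|g\|_{L^p}\big).$$
It holds under (F2) provided that
$$\sup_{M\ne0}\frac{|F(M,0,0,x)-F(M,0,0,y)|}{|M|}\to0$$
uniformly as $|x-y|\to0$. By (F1) and (F3), this supremum is at most $\omega_1(2|x-y|^\nu)$.

**Fact (A).** This is the comparison principle of Ishii and Lions [13, §III]. For completeness, here is their argument in our setting.

Suppose $a=\max_U(u-v)>0$. Choose an open $V\Subset U$ containing $\{u-v\ge a/2\}$. Let $(x,y)$ maximize $u(x)-v(y)-\frac k2|x-y|^2$ over $\overline V\times\overline V$. Then $u(x)-v(y)\ge a$. Since $u$ or $v$ is Lipschitz on $\overline V$, the vector $q=k(x-y)$ stays bounded as $k\to\infty$, and $x,y\in V$ for large $k$.

By [8, Theorem 3.2], there are $M,M'\in\mathbb S^n$ with
$$F(M,q,u(x),x)\le g(x),\qquad F(M',q,v(y),y)\ge g(y),$$
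and $M\xi\cdot\xi-M'\zeta\cdot\zeta\le3k|\xi-\zeta|^2$ for all $\xi,\zeta$. In particular $M\le M'$. Put $r=1+\operatorname{tr}(M'-M)\ge1$. Taking $|\zeta|=1$ and $\xi=(1\pm k^{-1/2})^{1/2}\zeta$ gives $|M|\le3r\sqrt k$ in operator norm.

Let $K$ bound $|q|$ and $|u(x)|$. Using first (F2) and (2), and then (F3) and (F1), we obtain
$$\begin{aligned}
\min\{a,\gamma\}\,r&\le F(M,q,u(x),y)-F(M',q,v(y),y)\\
&\le r\,\omega_K\big(|x-y|^\nu(3\sqrt k+1)\big)+|g(x)-g(y)|.
\end{aligned}$$
Divide by $r$ and let $k\to\infty$. Since $|x-y|=O(1/k)$ and $\nu>\frac12$, the right side tends to $0$, a contradiction.
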